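\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\cA}{{\cal A}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cK}{{\cal K}}
\newcommand{\Div}{{\rm Div}}
\newcommand{\half}{\tfrac12}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Unitary Partially Massless Fermions in dS}\\[10mm]
{\sc Abstract}
\end{center}

{\small
\begin{quote}
Half integer spins become partially massless in de Sitter space only at imaginary mass, where the usual covariant actions are complex or have ghosts. We show that they nevertheless define unitary local quantum field theories, for every spin and depth in four dimensions. The gauge invariant curvature of a spin $s$ fermion has a unique local covariant anticommutator. We compute it in global dS for all real $m^2$. It is positive precisely for $m^2>0$ and on the lines $m^2=-N^2\Lambda/3$, $N=0,\ldots,s-1/2$. The gauge lines $N\geq1$ are therefore isolated unitary rays inside a forbidden region. On each of them we give the anticommutator in closed form and derive it from a local, hermitian, dS invariant action. This action propagates helicities $\pm(N+1/2),\ldots,\pm s$, all with positive norm. The Fock vacuum is dS invariant and propagation is confined to the null cone. Spins $3/2$ and $5/2$ are written out as examples.
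\end{quote}}

\section{Introduction}

In a cosmological background, the number of helicities carried by a spin $s$ field depends on its position in the $(m^2,\Lambda)$ plane. Generalizing the spin~2 results of~\cite{spin2}, Deser and Waldron~\cite{DW} found lines in this plane along which gauge invariances remove the lower helicities. For spins 2 and 3 these lines lie in de Sitter space (dS) and the partially massless theories are unitary. For spin $5/2$ they lie, at real mass, in Anti de Sitter space (AdS), where the partially massless theory has ghosts. The same lines enter dS only for $m^2<0$, and there the action is not hermitian. Deser and Waldron concluded that this theory is not unitary, and asked whether all partially massless fermions share its fate.

The mass tunings and gauge invariant formulations are now known for all spins~\cite{DWlater,actions}, and the question has been answered at the level of single particle states. Positivity of the dS norms was already remarked on in~\cite{DWlater}. Letsios~\cite{Letsios} showed that the physical modes carry discrete series representations of Spin$(4,1)$~\cite{Dixmier}, a property special to four dimensions (see~\cite{Hinterbichler} for a review).

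A field theory must also be local, and much less is known about this. Inserting $\gamma^5$ makes the strictly massless action hermitian, but gives opposite helicities opposite norms~\cite{HL,BL}. For spin $3/2$, Higuchi and Letsios~\cite{HL} removed the ghosts by an on-shell self-duality constraint, at the price of giving up a local action. The spin $3/2$ quantization of~\cite{ABLS} also does without an action. The chiral actions of~\cite{BDS} cover all depths but are complex. Recent papers list as open the quantization of even the strictly massless spin $5/2$ field, the incorporation of the constraint into an action~\cite{BL}, and a Lagrangian for partially massless fermions in dS~\cite{BFK}.

We address these problems for all half integer spins by quantizing the curvature $\phi$, a field of Lorentz type $(s,0)$. For generic mass it is locally equivalent to the usual tensor-spinor, and on a gauge line it is gauge invariant. Our results, for free fields in four dimensions with $\Lambda>0$, are:
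\begin{itemize}
\item The local, dS invariant anticommutator $\{\phi,\phi^\dagger\}$ is unique up to scale. It is positive if and only if $m^2>0$ or
\begin{equation}
m^2=-N^2\Lambda/3\,,\qquad N=0,1,\ldots,s-\half\,. \label{lines}
\end{equation}
\item Every gauge line, $N\geq1$, has a local, hermitian, dS invariant action whose canonical quantization gives this anticommutator. Its states have helicities $\pm(N+\half),\ldots,\pm s$ and positive norm.
\item These theories have a dS invariant Fock vacuum of positive frequency, and their anticommutators vanish off the null cone.
\end{itemize}
Thus all partially massless fermions are unitary in dS. No path of unitary theories joins them to the massive region, as Figure~\ref{phases} shows. Our action is first order in time derivatives and of higher order in spatial ones, and its dS invariance is exact but not manifest.

\begin{figure}[t]
\begin{center}
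\begin{picture}(320,125)(-185,-8)
\put(-175,0){\vector(1,0){285}}
\put(114,-2){$m^2$}
\put(0,0){\vector(0,1){102}}
\put(-3,106){$\Lambda$}
\put(35,48){\tiny UNITARY}
\put(-88,58){\tiny NON-UNITARY}
\put(-140,16){\tiny NON-UNITARY}
\put(-25,76){\tiny NON-}
\put(-37,69){\tiny \hspace{2mm}UNIT.}
\put(-88,104){\tiny $m^2=-\Lambda/3$}
\put(-88,95){\tiny $h=\pm3/2,\pm5/2$}
\put(-178,84){\tiny $m^2=-4\Lambda/3$}
\put(-178,75){\tiny $h=\pm5/2$}
\thicklines
\put(0,0){\line(0,1){92}}
\put(0,0){\line(-1,2){45}}
\put(0,0){\line(-2,1){140}}
\end{picture}
\end{center}
\caption{The dS phase diagram of spin $5/2$, extended to negative $m^2$. The three heavy lines are unitary. The helicities $h$ are shown for the two gauge lines.}
\label{phases}
\end{figure}

Several tools are borrowed. The use of $(s,0)$ fields is due to Weinberg~\cite{Weinberg}; on the strictly massless line our curvature is the conformal image of his flat space massless field. Covariant anticommutators built from advanced and retarded Green functions go back to Lichnerowicz~\cite{Lich}. Products of spinor derivatives that degenerate at partially massless values appear in the spin projectors of~\cite{KP}. Our action is modeled on the flat space prepotential actions for massless fermions~\cite{prepot}.

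Section~\ref{fields} relates the curvature to the tensor-spinor. Section~\ref{anti} computes its anticommutator and determines the unitary region. Section~\ref{canon} gives the action, the vacuum and the proof of null propagation, and Section~\ref{examples} contains examples. The Appendix shows that our modes exhaust the curvatures of partially massless potentials.

\section{Field Equations and Curvatures in dS}
\label{fields}

We set $\Lambda=3$ and use the global metric
\begin{equation}
ds^2=\frac{-d\tau^2+d\Omega^2}{\sin^2\tau}\,,\qquad 0<\tau<\pi\,,
\end{equation}
where $d\Omega^2$ is the unit three-sphere, with covariant derivative $\nabla_i$. Throughout, $s=r+\half$ with $r$ a positive integer.

A field of Lorentz type $(a,b)$ is a polynomial of degrees $2a$ and $2b$ in two commuting two-component variables $y$ and $w$. We fix $a+b=s$ and label types by $p=a-b$. In terms of the Pauli matrices, let $A_i=\half y\sigma_i\partial_y$ and $B_i=\half w\sigma_i\partial_w$. Rotations are generated by $J=A+B$ and boosts by $B-A$. In the comoving orthonormal frame,
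\begin{equation}
\begin{gathered}
D_0=\sin\tau\,\partial_\tau\,,\qquad D_i=\sin\tau\,\nabla_i-\cos\tau\,(B_i-A_i)\,,\\
D^2=-D_0^2+3\cos\tau\,D_0+D_iD_i\,.
\end{gathered}
\label{D}
\end{equation}
We also need the algebraic operators
\[
e=y\partial_w\,,\quad f=w\partial_y\,,\quad c=\partial_y\epsilon\,\partial_w\,,
\]
\[
e_i=y\sigma_i\partial_w\,,\quad f_i=w\sigma_i\partial_y\,,\quad c_i=\partial_y\epsilon\sigma_i\partial_w\,.
\]
The covariant operators $U_+=eD_0+e_iD_i$ and $U_-=fD_0-f_iD_i$ raise and lower $p$ by one. The divergence is $\Div=cD_0+c_iD_i$. The Fierz identity gives $e_iB_i=(b+1)e$, $e_iA_i=ae$, $c_i(B_i-A_i)=(s+2)c$, and the mirror relations for $f_i$. Hence
\begin{align}
U_+&=e\,[\sin\tau\,\partial_\tau-(1-p)\cos\tau]+\sin\tau\;e_i\nabla_i\,,\nonumber\\
U_-&=f\,[\sin\tau\,\partial_\tau-(1+p)\cos\tau]-\sin\tau\;f_i\nabla_i\,,\label{U}\\
\Div&=c\,[\sin\tau\,\partial_\tau-(s+2)\cos\tau]+\sin\tau\;c_i\nabla_i\,.\nonumber
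\end{align}
A field is transverse if $\Div$ annihilates it, which is automatic for types $(s,0)$ and $(0,s)$. On a leading power $\tau^{3/2+\mu}$ at $\tau\to0$, the spatial derivatives are subleading and
\begin{equation}
U_+\to(\mu+p+\half)\,e\,,\qquad U_-\to(\mu-p+\half)\,f\,.\label{lead}
\end{equation}
Our wave operator is
\begin{equation}
Q=-D^2+m^2+\tfrac94+s+p^2\,.
\end{equation}
Up to sign and an additive constant it is the quadratic Casimir of $so(4,1)$, so it commutes with $U_\pm$.

The remaining identities follow by counting. The leading symbol of a dS invariant differential operator is Lorentz invariant. Polynomials in a momentum $k$ are sums of powers of $k^2$ times harmonic polynomials, and the latter have type $(n/2,n/2)$. Tensoring with $(a,b)$ shows that:
\begin{itemize}
\item[(i)] No nonzero invariant operator maps a type with $a+b<s$ to $(s,0)$.
\item[(ii)] An invariant operator of order at most two from $(a,b)$ to $(a,b-1)$ or $(a-1,b)$ is fixed by its second order symbol. Since the symbols of $\Div$ and $U_\pm$ commute, $U_\pm$ preserve transversality.
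\item[(iii)] An invariant operator of order at most two from $(a,b)$ to itself is a combination of $1$, $D^2$ and the gradient of the divergence.
\end{itemize}
By (iii), $U_\mp U_\pm$ is linear in $Q$ on transverse fields. To find the coefficients, use flat slicing, in which $\sin\tau\to\tau$, $\cos\tau\to1$ and $\nabla_i\to\partial_i$. Take the field $\tau^{3/2+\mu}\,T$, with $T$ constant and of rotation spin $s$. It is transverse, because the target of $\Div$ contains no spin $s$. On it~(\ref{lead}) is exact, $(B-A)^2=s+p^2$, $Q=m^2+\mu^2$, $fe=(s-p)(s+p+1)$ and $ef=(s+p)(s-p+1)$. Therefore, on all transverse fields of type $p$,
\begin{equation}
U_\mp U_\pm=(s\mp p)(s\pm p+1)\,\big[\,Q-m^2-(p\pm\half)^2\,\big]\,.\label{ladder}
\end{equation}

The usual spin $s$ field is a symmetric tensor-spinor $\psi_{\mu_1\ldots\mu_r}$ obeying
\begin{equation}
(\slashed{D}+m)\psi=0\,,\qquad \gamma.\psi=0=D.\psi\,.\label{Dirac}
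\end{equation}
For $s=3/2,5/2$ this $m$ is the mass parameter of~\cite{DW}. The chiral halves $\psi_\pm$ are transverse fields of type $p=\pm\half$. Suitably normalized, they obey $iU_\pm\psi_\mp=(s+\half)m\,\psi_\pm$. By~(\ref{ladder}), for $m\neq0$ the system~(\ref{Dirac}) is equivalent to $Q\psi_+=0=\Div\,\psi_+$. We define the curvature
\begin{equation}
\phi=U_+^{\,r}\,\psi_+\,,\qquad Q\phi=0\,,\label{curv}
\end{equation}
which has type $(s,0)$. Again by~(\ref{ladder}), both $U_-^rU_+^r$ on $\psi_+$ and $U_+^rU_-^r$ on $\phi$ are nonzero multiples of
\begin{equation}
P\equiv\prod_{n=1}^{r}(m^2+n^2)\,.
\end{equation}
So when $m^2P\neq0$, the fields $\psi$ and $\phi$ determine one another locally and describe the same theory.

The zeros of $P$ are the gauge lines $m^2=-N^2$, $1\leq N\leq r$. On them we write
\begin{equation}
q=N+\half\,,\qquad t=s-q+1\,.
\end{equation}
Here~(\ref{Dirac}) is the gauge fixed form of the depth $t$ theory, whose gauge transformation has $t$ derivatives and a parameter of spin $q-1$~\cite{DW,DWlater,Letsios}. Strict masslessness is $q=s$. By (i), $\phi$ is gauge invariant. Moreover the factor $p=q-1$ of~(\ref{ladder}) vanishes on-shell, so every curvature obeys the constraint
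\begin{equation}
U_-^{\,t}\,\phi=0\,.\label{constraint}
\end{equation}
This is the first order equation of~\cite{BDS} for the field strength $U_-^{t-1}\phi$.

\section{Anticommutators and Unitary Lines}
\label{anti}

Let $m^2$ be any real number. We require $\{\phi(x),\phi^\dagger(x')\}$ to be a dS invariant c-number distribution which solves the wave equation in each argument and vanishes at causally disconnected points.\footnote{In any local theory of $\phi$ with an invariant vacuum, the expectation value of the anticommutator has these properties. Our negative results therefore apply to such theories too.} The dagger includes the $SU(2)$ invariant hermitian product on spin indices. Then $\phi^\dagger\chi$ is a scalar when $\chi$ has type $(0,s)$, and the anticommutator maps test functions $\chi$ of this type to solutions of type $(s,0)$. Unitarity requires it to be nonzero and positive semidefinite.

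These conditions fix the anticommutator. It annihilates test functions of the form $Q\chi$, so it equals ${\cal O}\Delta$. Here $\Delta$ is the retarded minus advanced Green operator of $Q$ on type $(0,s)$, and ${\cal O}$ maps solutions to solutions. Locality says that the equal time Cauchy data are supported on the diagonal of $S^3\times S^3$. Hence the value of ${\cal O}\Delta\chi$ at a point depends on finitely many derivatives of $\Delta\chi$ at that point. Modulo the wave equation, these derivatives have types $(n/2,n/2)\otimes(0,s)$, $n\geq0$. Among them $(s,0)$ occurs exactly once, at $n=2s$. The anticommutator is thus a multiple of
\begin{equation}
S=\frac{(-1)^r}{(2s)!}\;U_+^{2s}\,\Delta\,.\label{S}
\end{equation}
Conversely, $S$ is manifestly local and covariant. It remains to find its sign.

Expand in harmonics on $S^3$. A spin $s$ field contains, once each, the representations $(\ell,\ell')$ of Spin$(4)=SU(2)\times SU(2)$ for which $s$ occurs in $\ell\otimes\ell'$. We label them by
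\[
\nu=\ell+\ell'+1=s+1,s+2,\ldots\,,\qquad h=\ell'-\ell=-s,\ldots,s\,.
\]
The label $h$ is the helicity, and the dimension is $\nu^2-h^2$. In an invariant frame $\nabla_i=i(2L_i+J_i)$, where $L$ and $L+J$ generate the two $SU(2)$'s. This gives the eigenvalues of two commuting hermitian operators,
\begin{equation}
W\equiv-iJ\cdot\nabla=h\nu\,,\qquad E\equiv-\nabla^2+s(s+1)+1=\nu^2+h^2\,.
\end{equation}
For $\phi=\sin\tau\;u(\tau)\,Y_{\nu h}$, equation~(\ref{D}) yields $Q\phi=\sin^3\tau\,(u''+Vu)\,Y_{\nu h}$, with
\begin{equation}
V=E-2iW\cot\tau-\frac{\mu^2-1/4}{\sin^2\tau}\,,\qquad \mu^2\equiv-m^2\,.\label{V}
\end{equation}
The substitution $z=1-e^{-2i\tau}$ makes the equation hypergeometric. For $2\mu\notin\mathbb Z$, a basis of solutions is $u_{\pm\mu}$, where
\begin{equation}
u_\mu=(\sin\tau)^{\kappa}\,e^{i(\nu+h-\kappa)\tau}\;{}_2F_1(\kappa-h,\kappa-\nu;2\kappa;z)\,,\qquad\kappa=\half+\mu\,,\label{umu}
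\end{equation}
is continued from small $\tau$. It is the unique solution of the form $\tau^\kappa(1+O(\tau))$ with a power series in the bracket. Fields of type $(0,s)$ obey the conjugate equation, with solutions $\tilde u_\mu=\overline{u_{\bar\mu}}$. The Wronskian of $\tilde u_{-\mu}$ and $\tilde u_\mu$ is $2\mu$. In each harmonic, the kernel of $\Delta$ with respect to the invariant volume is therefore
\begin{equation}
\frac{\sin\tau\sin\tau'}{2\mu}\,\big[\tilde u_\mu(\tau)\tilde u_{-\mu}(\tau')-\tilde u_{-\mu}(\tau)\tilde u_\mu(\tau')\big]\,.
\end{equation}

Now $U_+^{2s}$ commutes with $Q$ and Spin$(4)$, and by~(\ref{U}) it preserves the form of the expansion at $\tau=0$. So it sends $\sin\tau\,\tilde u_\mu Y$ to a multiple of $\sin\tau\,u_\mu Y$. By~(\ref{lead}) the multiple is
\begin{equation}
(2s)!\prod_{p=-s}^{s-1}(\mu+p+\half)=(2s)!\,(-1)^r\,\mu\,P\,.
\end{equation}
Writing the kernel of $S$ as $\sin\tau\sin\tau'\,S_{\nu h}(\tau,\tau')$, we obtain
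\begin{equation}
S_{\nu h}=\frac P2\,\big[u_\mu(\tau)\tilde u_{-\mu}(\tau')+u_{-\mu}(\tau)\tilde u_\mu(\tau')\big]\,.\label{Smode}
\end{equation}
By its definition~(\ref{S}), $S_{\nu h}$ is entire in $m^2$, so integer values of $2\mu$ are reached by continuity. Equation~(\ref{Smode}) shows that $S$ is hermitian. It is positive exactly when, in every harmonic, so is the matrix of Cauchy data
\begin{equation}
\cA(\tau)=\begin{pmatrix}S_{\nu h}&\partial_{\tau'}S_{\nu h}\\ \partial_\tau S_{\nu h}&\partial_\tau\partial_{\tau'}S_{\nu h}\end{pmatrix}_{\tau'=\tau}.
\end{equation}
Its determinant is $-(P/2)^2$ times the product of two Wronskians, that is,
\begin{equation}
\det\cA=m^2P^2\,.\label{det}
\end{equation}

For $m^2>0$, $\mu$ is imaginary and $\tilde u_{\mp\mu}=\bar u_{\pm\mu}$, so~(\ref{Smode}) is a sum of two positive terms. For $m^2<0$ and $P\neq0$, equation~(\ref{det}) shows that every harmonic contains a ghost.

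Only the lines $\mu=N$ remain. For $N\geq1$, $P$ has a simple zero there, while $u_{-\mu}$ has a simple pole. Define
\begin{equation}
F_j=(h^2-j^2)(\nu^2-j^2)=W^2-j^2E+j^4\,,\qquad C_l=\prod_{j=1/2}^{l-1}F_j\,,\label{FC}
\end{equation}
with $j$ and $l$ half odd integers and $C_{1/2}=1$. The first singular term in the series for $u_{-\mu}$ is
\[
\frac{(\half-\mu-h)_{2N}\,(\half-\mu-\nu)_{2N}}{(1-2\mu)_{2N}\,(2N)!}\;z^{2N}\,.
\]
At $\mu=N$ its numerator is $C_q$, while $(1-2\mu)_{2N}\simeq2(2N-1)!\,(\mu-N)$ and $z^{2N}\simeq(-4)^N\tau^{2N}$. The residue solves the equation and starts at order $\tau^q$, so it is a multiple of $u_N$. Thus
\begin{equation}
(\mu-N)\,u_{-\mu}\to\frac{(-4)^N\,C_q}{2\,(2N-1)!\,(2N)!}\;u_N\,,\qquad
\frac{P}{\mu-N}\to\frac{(-1)^N(r-N)!\,(r+N)!}{N}\,.
\end{equation}
The same limit holds for $\tilde u_{-\mu}$, since $C_q$ is even in $h$. The two signs $(-1)^N$ cancel, and~(\ref{Smode}) becomes
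\begin{equation}
\boxed{\;S_{\nu h}=\gamma\;C_q\;u_N(\tau)\,\bar u_N(\tau')\,,\qquad
\gamma=\frac{4^N\,(r-N)!\,(r+N)!}{[(2N)!]^2}\;}\label{main}
\end{equation}
For $N=0$ the same formula follows directly from~(\ref{Smode}).

Because $\nu>s$ and $h$ is a half odd integer, $C_q$ is strictly positive for $|h|\geq q$ and zero for $|h|<q$. It is never negative. The phase structure in dS is therefore:
\begin{itemize}
\item \underline{$m^2>0$:} Unitary, and all $2s+1$ helicities propagate.
\item \underline{$m^2=0$:} Unitary with all helicities, but $\cA$ has rank one.
\item \underline{$m^2=-N^2\Lambda/3$, $1\leq N\leq r$:} Unitary. The matrix $\cA$ has rank one for $|h|\geq N+\half$ and vanishes for the lower helicities.
\item \underline{All other $m^2<0$:} Not unitary, for any normalization. By Section~\ref{fields} the same is true of the tensor-spinor~(\ref{Dirac}).
\end{itemize}
There are ghosts on both sides of a gauge line, but their norms tend to zero as the line is approached. This is why the line itself can be unitary.

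On the lines there is no further freedom in $\{\phi,\phi\}$. The counting that gave~(\ref{S}), now with $n=0$, makes it a multiple of the Green operator of $Q$, which is nondegenerate on Cauchy data. But $\cA$ is degenerate, and in a Hilbert space any smeared $\phi$ with $\{\phi,\phi^\dagger\}=0$ vanishes. Hence $\{\phi,\phi\}=0$.

\section{Partially Massless Fermions: Canonical Analysis}
\label{canon}

From now on we work on a gauge line, $N\geq1$, and write $u=u_N$. The modes that survive in~(\ref{main}) are
\begin{equation}
\phi=\sin\tau\;u(\tau)\,Y_{\nu h}\,,\qquad q\leq|h|\leq s\,.\label{modes}
\end{equation}
Each of them has the form $S\chi$. It is therefore the curvature of the potential $\psi_+\propto U_+^{r+1}\Delta\chi$, which is transverse and annihilated by $Q$. By~(\ref{ladder}), the curvature of opposite chirality, $U_-^r\psi_-$, is proportional to $P$ and vanishes for this potential. Conversely, the Appendix shows that~(\ref{modes}) spans all solutions of~(\ref{curv}) and~(\ref{constraint}). So we are quantizing exactly the curvatures $\phi$ of the partially massless theory.

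\subsection{The Action}

We first write $\cA$ as a differential operator. Split $V=V_1+iV_2$ into real and imaginary parts, and put $R=|u|^2$ and $I={\rm Im}(u'\bar u)$. The wave equation implies
\begin{equation}
I'=-V_2R\,,\quad |u'|^2=\half R''+V_1R\,,\quad \half R'''+2V_1R'+V_1'R+2V_2I=0\,.
\end{equation}
Since $\mu^2-\frac14=q(q-1)$, the sums
\[
R=\sum_{l\geq q}R_l\,\sin^{2l}\tau\,,\qquad I=h\nu\sum_{l\geq q}\frac{R_l}{l}\,\sin^{2l}\tau
\]
solve the first and third equations provided
\begin{equation}
l\,(l+\half)(l+q)(l+1-q)\,R_{l+1}=F_l\,R_l\,.
\end{equation}
The conditions $R\simeq\tau^{2q}$ and $I(0)=0$ determine the solution uniquely among power series, because the indicial polynomial $(2l-1)(l-q)(l+q-1)$ has no root with $l>q$. For $|h|\geq q$ the sums terminate at $l=|h|$. (This is a case of a product formula of Bailey~\cite{Bailey}.) With
\begin{equation}
\rho_l=\frac{\gamma\,\sin^{2l}\tau\;\,C_l}{\prod_{j=q}^{l-1}j\,(j+\half)(j+q)(j+1-q)}\,,
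\end{equation}
equation~(\ref{main}) therefore gives, in every harmonic,
\begin{equation}
\cA=\sum_{l=q}^{s}\rho_l
\begin{pmatrix}1&l\cot\tau-\dfrac{iW}{l}\\[3mm]
l\cot\tau+\dfrac{iW}{l}\quad&E-2l^2+\dfrac{l(2l-1)-q(q-1)}{\sin^2\tau}\end{pmatrix}.\label{A}
\end{equation}
By~(\ref{FC}) all entries are polynomials in $W$ and $E$, so $\cA$ is a matrix of commuting differential operators on $S^3$. The $C_l$ have the factorized form familiar from conformal intertwiners and higher spin Cotton tensors~\cite{Cotton}.

In first order form, the wave equation for $X=(\phi/\sin\tau,\;\partial_\tau(\phi/\sin\tau))^T$ is
\begin{equation}
(\partial_\tau-\cM)X=0\,,\qquad\cM=\begin{pmatrix}0&1\\-V&0\end{pmatrix}.\label{first}
\end{equation}
In each harmonic $\cA=\gamma C_q\,vv^\dagger$, where $v=(u,u')^T$ solves~(\ref{first}). Hence $\cA'=\cM\cA+\cA\cM^\dagger$, or as an operator identity,
\begin{equation}
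(\partial_\tau-\cM)\,\cA=\cA\,(\partial_\tau+\cM^\dagger)\,.\label{key}
\end{equation}
Now let $Z$ be a pair of unconstrained, anticommuting, complex spin $s$ fields on $S^3$. Our action is $\int d\tau\,d\Omega\;{\cal L}$, with
\begin{equation}
\boxed{\;{\cal L}=i\,Z^\dagger\,(\partial_\tau-\cM)\,\cA\,Z\,,\qquad X\equiv\cA Z\;}\label{action}
\end{equation}
It is local, and $\phi$ is a local expression in $Z$. It has the following properties.

\begin{itemize}
\item \underline{Hermiticity:} The adjoint of $i(\partial_\tau-\cM)\cA$ is $i\cA(\partial_\tau+\cM^\dagger)$, which is the same operator by~(\ref{key}). The field equation is~(\ref{first}).

\item \underline{Gauge invariance:} By~(\ref{key}), the action and $X$ are unchanged by any $\delta Z$ with $\cA\,\delta Z=0$. In particular they are invariant under the local transformations
\begin{equation}
\delta Z=\begin{pmatrix}\cA_{22}&-\cA_{12}\\-\cA_{21}&\cA_{11}\end{pmatrix}\lambda+F_qF_{q+1}\cdots F_s\;\lambda'\,,
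\end{equation}
with arbitrary $\lambda,\lambda'$. These fill out the kernel of $\cA$ in every harmonic. The first term does so for $|h|\geq q$, where $\cA$ has rank one. The second vanishes there and is invertible for $|h|<q$.

\item \underline{Positivity:} For each harmonic basis function with $|h|\geq q$ there is one gauge invariant amplitude, $\theta=(\gamma C_q)^{1/2}\,v^\dagger Z$. Then $X=(\gamma C_q)^{1/2}\,v\,\theta$, and
\begin{equation}
\int d\Omega\;{\cal L}=\sum_{|h|\geq q}i\,\theta^\dagger\,\partial_\tau\theta\,.
\end{equation}
Every kinetic term has the standard sign, for both signs of $h$. The solutions are exactly~(\ref{modes}). Canonical quantization gives $\{\theta,\theta^\dagger\}=1$, hence $\{X,X^\dagger\}=\cA$, which is the covariant anticommutator~(\ref{S}).

\item \underline{dS invariance:} Take the Lie derivative of $\phi$ along a Killing vector, and eliminate second time derivatives by the wave equation. This gives $\delta X=\cK X$, with $\cK(\tau)$ a matrix of spatial differential operators. It maps all solutions of~(\ref{first}) to solutions, so it commutes with $\partial_\tau-\cM$. Invariance of $S$ says that $\cK\cA+\cA\cK^\dagger=0$. Define, off-shell,
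\begin{equation}
\delta Z=-\cK^\dagger Z\,.
\end{equation}
Then $\delta(\cA Z)=\cK\cA Z$, and the action varies by
\[
i\int Z^\dagger\,[\,\partial_\tau-\cM\,,\,\cK\,]\,\cA Z=0\,.
\]
The operators $-\cK^\dagger$ form the representation dual to that of the $\cK$, so they close off-shell on $so(4,1)$.
\end{itemize}

\subsection{The Vacuum}

The quantum field is
\begin{equation}
\phi=\sin\tau\sum_{|h|\geq q}(\gamma C_q)^{1/2}\,u(\tau)\,Y_{\nu h}\;\theta\,,
\end{equation}
summed over an orthonormal basis of harmonics. For $h\geq q$ the series~(\ref{umu}) is a polynomial of degree $h-q$ in $e^{-2i\tau}$. So $u/\sin^q\tau$ is a finite sum of exponentials $e^{i\omega\tau}$ with
\[
0<\nu-(h-q)\leq\omega\leq\nu+(h-q)\,.
\]
The modes with $h\leq-q$ are the complex conjugates. The sign of the frequency is thus fixed exactly by the sign of $h$. We define the Fock vacuum by $\theta|0\rangle=0$ for $h<0$ and $\theta^\dagger|0\rangle=0$ for $h>0$. This is the usual positive frequency prescription.

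The group Spin$(4,1)$ acts on solutions and preserves the positive form $S$. Its boost generators transform as $(\half,\half)$ under Spin$(4)$, so they change $h$ by at most one. The sectors $h\geq q$ and $h\leq-q$ are at least three units apart and cannot mix. The splitting, and with it the vacuum, is therefore dS invariant. The one particle states form a unitary representation with Spin$(4)$ content $\nu\geq s+1$, $q\leq\pm h\leq s$. This is the content of the two discrete series representations~\cite{Dixmier} found in~\cite{Letsios}. There are $2t$ helicities, which is the count of~\cite{DW}.

\subsection{Null Propagation}

The distribution $S$ vanishes at spacelike separation and, like $\Delta$, is smooth inside the null cone. An isometry takes any timelike separated pair to two points with the same position on $S^3$. At coincident positions, Schur's lemma makes the projector onto $(\nu,h)$ a fixed multiple of $\nu^2-h^2$ times the unit matrix. So $S$ is proportional to
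\begin{equation}
\sum_{q\leq|h|\leq s}\;\sum_{\nu\geq s+1}g(h,\nu)\,,\qquad g(h,\nu)\equiv(\nu^2-h^2)\,C_q\,u(\tau)\,\bar u(\tau')\,.
\end{equation}
Regard $g$ as defined for all half odd integers $h,\nu$. Both $u$ and $C_q$ depend only on $h\nu$ and $h^2+\nu^2$, so
\begin{equation}
g(h,\nu)=g(-h,-\nu)=-g(\nu,h)\,.
\end{equation}
The first relation turns the sum into one over $q\leq h\leq s$ and $|\nu|\geq s+1$.

We may now restore the missing values $|\nu|\leq s$ at no cost. Terms with $|\nu|<q$ vanish because $C_q$ does. Terms with $q\leq\nu\leq s$ cancel under $(h,\nu)\to(\nu,h)$, and those with $-s\leq\nu\leq-q$ cancel under $(h,\nu)\to(-\nu,-h)$. Hence $\nu$ runs over all of $\mathbb Z+\half$.

For fixed $h\geq q$, equation~(\ref{umu}) shows that $g$ is $e^{i\nu(\tau-\tau')}$ times a polynomial in $\nu$, with coefficients smooth in $\tau$ and $\tau'$. Since $|\tau-\tau'|<\pi$, the sum over $\nu$ is a finite combination of derivatives of $\delta(\tau-\tau')$. It vanishes for $\tau\neq\tau'$. Thus $S$ is supported on the null cone for every half integer spin and depth, which extends the low spin results of~\cite{DWlater}.

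\section{Examples}
\label{examples}

\subsection{Spin 3/2 and Strictly Massless Fermions}

For $q=s$ the sum~(\ref{A}) has one term and $u=\sin^s\tau\;e^{\pm i\nu\tau}$. On the range of $C_s$ we have $v=u\,(1,\beta)^T$, with the local operator $\beta=s\cot\tau+iW/s$. The action then depends only on $\zeta=\sin^s\tau\,(Z_1+\beta^\dagger Z_2)$, and becomes
\begin{equation}
{\cal L}=i\gamma\;\zeta^\dagger\,C_s\Big(\partial_\tau-\frac1s\,J\cdot\nabla\Big)\zeta\,,\qquad
\phi=\gamma\,\sin^{s+1}\tau\;C_s\,\zeta\,.
\end{equation}
This is the $S^3$ counterpart of the flat space actions of~\cite{prepot}. For $s=3/2$ we have $\gamma=2$ and
\[
C_{3/2}=-(J\cdot\nabla)^2+\tfrac14\nabla^2-\tfrac98\,.
\]
It provides a local action for the curvature of the chiral gravitino of~\cite{HL}. For the strictly massless $s=5/2$ field, $\gamma=2/3$ and $C_{5/2}=F_{1/2}F_{3/2}$.

\subsection{Partially Massless Spin 5/2}

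This is the theory of~\cite{DW} at $m^2=-\Lambda/3$, now with $\Lambda>0$. It has $q=3/2$ and $\gamma=6$. The modes are
\begin{equation}
u_{h=3/2}=\sin^{3/2}\tau\;e^{i\nu\tau}\,,\qquad
u_{h=5/2}=\sin^{3/2}\tau\;e^{i\nu\tau}\Big(\cos\tau+\frac{2i\nu}{3}\sin\tau\Big)\,,
\end{equation}
together with their conjugates. The action is~(\ref{action}) with $\rho_{3/2}=6\sin^3\tau\,F_{1/2}$ and $\rho_{5/2}=\frac23\sin^5\tau\,F_{1/2}F_{3/2}$. At equal times,
\begin{equation}
\{\phi(\tau,\Omega),\phi^\dagger(\tau,\Omega')\}=6\sin^5\tau\;F_{1/2}\Big(1+\frac{\sin^2\tau}{9}\,F_{3/2}\Big)\,\delta^3(\Omega,\Omega')\,.
\end{equation}
Apart from the factor $\sin^5\tau$, the eigenvalues of this fourth order operator are:
\begin{center}
\begin{tabular}{|c|c|}
\hline
$h=\pm1/2$&$0$\\ \hline
$h=\pm3/2$&$12\,(\nu^2-\frac14)$\\ \hline
$h=\pm5/2$&$36\,(\nu^2-\frac14)\,(\cos^2\tau+\frac49\,\nu^2\sin^2\tau)$\\ \hline
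\end{tabular}
\end{center}
Helicities $\pm1/2$ are absent, and the other four have positive norm.

\section{Conclusions}

The non-unitarity of partially massless spin $5/2$ found in~\cite{DW} is not a property of fermions as such. In dS, every half integer spin and depth has a local quantum field theory with positive norms, an invariant vacuum and a hermitian action. These lines are the only unitary points at negative $m^2$.

There is no conflict with the indefinite norms of~\cite{HL,BL}. Those arise from an action for the Dirac potential, which carries curvatures of both chiralities. We have quantized one curvature, and it already contains both signs of helicity. We have not constructed the potential $\psi$ as a local operator on our Hilbert space.

Several questions remain. One is whether auxiliary fields can make the dS invariance of~(\ref{action}) manifest without bringing back ghosts. Another concerns interactions. Local couplings built from $\phi$ are gauge invariant, but minimal coupling to gravity is not addressed here, and the obstruction to dS supergravity~\cite{PvNS} is untouched. It would also be interesting to see whether~(\ref{action}) reproduces the sphere partition functions of~\cite{ABLS,BL}. Finally, fermionic discrete series exist in all even dimensions, where they involve mixed symmetry fields. Our action needs only a local positive anticommutator as input, so the problem there is to find the analog of~(\ref{main}).

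\appendix
\section{Appendix: Solution of the Curvature Constraint}

We show that, on a gauge line, a solution of $Q\phi=0=U_-^t\phi$ in a given harmonic $Y$ must be one of the modes~(\ref{modes}).

The second solution of the wave equation has leading behavior $\phi\sim\tau^{3/2-N}Y$, with logarithms only at higher order. By~(\ref{lead}), $U_-^t$ multiplies this leading term by $\prod_{p=q}^s(\half-N-p)\,f^t$, which does not annihilate it. So the second solution is excluded, and we may take $\phi=\sin\tau\,u_NY$. It remains to show that $|h|\geq q$.

The field $\Psi=U_-^{t-1}\phi$ is transverse and has degree $t-1$ in $w$. It is $\tau^{q+1}$ times a power series. By~(\ref{lead}), its leading coefficient is $\prod_{p=q+1}^{s}(q-p)\,f^{t-1}Y$, and the numerical factor is nonzero. The operator $c$ commutes with $c_i\nabla_i$. Applying $c^{n-1}$ to $\Div\,\Psi=0$ and using~(\ref{U}) gives
\begin{equation}
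[\sin\tau\,\partial_\tau-(s+2)\cos\tau]\,c^n\Psi=-\sin\tau\;c_i\nabla_i\,c^{n-1}\Psi\,.
\end{equation}
The bracket multiplies a leading power $\tau^{q+1+k}$ by $k-t$. By induction on $n\leq t-1$, the series for $c^n\Psi$ starts at order $\tau^{q+1+n}$, with coefficient a nonzero multiple of $(c_i\nabla_i)^nf^{t-1}Y$.

Let $d_i=\partial_y\epsilon\sigma_i\partial_y$. Then $d=d_i\nabla_i$ is the divergence on $S^3$, taking spin $j$ to spin $j-1$. We have
\[
[c,f]=0\,,\qquad[c,f_i]=[c_i,f]=d_i\,,\qquad(c_i\nabla_i)^{n}f^{n}Y=n!\;d^{\,n}Y\,.
\]
Since $c^t\Psi=0$ by degree, the constraint $U_-\Psi=0$ implies
\begin{equation}
0=c^t\,U_-\Psi=-t\,\sin\tau\;d\,c^{t-1}\Psi\,.
\end{equation}
The leading coefficient of this equation is $d^{\,t}Y=0$.

On spin $j\geq3/2$, the operator $d^\dagger d$ is invariant and of second order, so it is a combination of $1$, $W$, $E$ and $W^2$. It vanishes for $h=\pm j$ and all $\nu$, because those harmonics do not occur at spin $j-1$. This forces it to be a nonzero multiple of $F_j$. If $|h|<q$, then $F_j\neq0$ for each of $j=s,s-1,\ldots,q$, so $d^{\,t}Y\neq0$. Hence $|h|\geq q$, as claimed.

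\end{document}
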